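\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Theorem}{Theorem}

\newcommand{\A}{{\mathcal A}}

\tikzset{B/.style={blue,very thick},
         G/.style={green!50!black,very thick,dashed}}
\newcommand{\he}[4]{\draw[#1] (#2,#3) --
  node[above,black,inner sep=2pt] {$\scriptstyle #4$} (#2+1,#3);}
\newcommand{\ve}[4]{\draw[#1] (#2,#3) --
  node[right,black,inner sep=2pt] {$\scriptstyle #4$} (#2,#3+1);}
\newcommand{\board}{%
  \foreach \x/\y in {0/1,0/3,1/0,1/2,2/1,2/3,3/0,3/2}
    {\fill[black!10] (\x,\y) rectangle (\x+1,\y+1);}
  \node[left]  at (0,1) {$b_1$}; \node[left]  at (0,2) {$g_6$};
  \node[left]  at (0,3) {$b_2$}; \node[above] at (1,4) {$g_5$};
  \node[above] at (2,4) {$b_3$}; \node[above] at (3,4) {$g_4$};
  \node[right] at (4,3) {$b_4$}; \node[right] at (4,2) {$g_3$};
  \node[right] at (4,1) {$b_5$}; \node[below] at (3,0) {$g_2$};
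  \node[below] at (2,0) {$b_6$}; \node[below] at (1,0) {$g_1$};}

\begin{document}

\title{A Short Proof of the Dihedral Symmetry\\ of Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wieland's theorem that the number of
alternating sign matrices with two prescribed boundary pairings and a
prescribed total number of cycles is invariant under the dihedral group
$D_{2n}$. We give every path and cycle a name, and extend gyration to
the names. A single check at a single vertex then accounts for both
pairings and for the number of cycles.
\end{abstract}

\section{Introduction}
\label{intro}
A state of {\em square ice}\/ is an orientation of part of the square
grid in which two arrows enter and two leave each vertex. On an
$n\times n$ square with suitable boundary conditions, the states encode
the {\em alternating sign matrices}\/ (ASMs) of order $n$. Color an edge
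blue if its arrow leaves an odd vertex, and green if it leaves an even
one. Each color then forms some cycles, together with $n$ paths that
pair up $2n$ points on the boundary.

Bosley and Fidkowski conjectured that the number of ASMs with a given
blue pairing is unchanged when the pairing is rotated, as though the
points lay on a circle. Cohn and Propp added the green pairing and the
total number of cycles to the conjecture. Wieland \cite{W} proved this
stronger form with a bijection that he called {\em gyration}, a product
of two involutions whose analogues appear in work of Mills, Robbins, and
Rumsey \cite{MRR}.

Wieland composes each involution with a reversal of all the colors. He
cuts the paths at certain ``fixed'' vertices, replaces the pieces, and
joins them up again. Further arguments deal with the ends of the paths,
with the cycles that meet a fixed vertex, and with the cycles that do
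not. The most economical version that we know is that of Cantini and
Sportiello \cite{CS1,CS2}, who join the boundary points in pairs and
work on a general graph whose edges are divided into cycles of length at
most four. It too uses the color-reversing involution, and rests on the
preservation of connections across each small cycle; see also
\cite{BFN}.

We keep the bijection, but we do not cut, follow, or reassemble any
path. We write on each edge the name of the path or cycle containing it.
Wherever gyration exchanges the two colors in a square, we leave the
names alone, and wherever it does not, we exchange the names. At a corner
where the two colors meet, these operations cannot be told apart, so the
names still fit together afterwards. The pairings can then be read off
the boundary, and the cycles are counted by counting names. We need no
second set of boundary conditions, no modified graph, and no
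classification of cycles. Labels that are constant along loops are a
familiar device from the $O(n)$ model \cite{DMNS}, but we have not seen
them applied to gyration.

Section~\ref{graphs} describes the colored graphs, Section~\ref{theorem}
states the theorem, and Section~\ref{gyration} recalls gyration. The
proof occupies Sections~\ref{lemma} and~\ref{proof}.
Section~\ref{generalizations} records two further consequences of the
argument.

\section{ASMs as Colored Graphs}
\label{graphs}
An ASM is a square matrix of $0$s, $1$s, and $-1$s in which the nonzero
entries along any row or column read $1,-1,1,\dots,-1,1$.

Let $L_n$ be the graph formed by the edges of the square grid that touch
$\{1,\dots,n\}^2$. It has $n^2$ {\em interior vertices}, of degree $4$,
and $4n$ {\em endpoints}, of degree $1$. Let $\A_n$ be the set of
colorings of its edges in which two blue and two green edges meet at
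each interior vertex, and the edges at the endpoints alternate in color
around the boundary, starting with blue at $(0,1)$. There is a standard
bijection from $\A_n$ to the ASMs of order $n$, which puts the nonzero
entries at the vertices where the two blue edges are collinear
\cite[Section~7]{P}. The theorem concerns the colorings, so we call them
ASMs and make no further use of matrices.

A {\em curve}\/ of an ASM is a maximal connected set of edges of one
color. It is either a cycle or a path between two endpoints. There are
always $2n$ paths.

Call the blue endpoints $b_1,\dots,b_{2n}$, going clockwise from
$b_1=(0,1)$, with indices modulo $2n$. Let $g_i$ be the mirror image of
$b_i$ in the line $y=x$. The $g_i$ are the green endpoints, numbered
counterclockwise, and the clockwise order of all the endpoints is
\begin{equation}
\label{order}
\dots,\ g_1,\ b_1,\ g_0,\ b_2,\ g_{-1},\ b_3,\ \dots.
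\end{equation}
The blue paths and the green paths thus determine two {\em pairings}\/
$\pi_B$ and $\pi_G$ of the indices.

\section{The Theorem}
\label{theorem}
Write $\A_n(\pi_B,\pi_G,\ell)$ for the set of ASMs that have pairings
$\pi_B$ and $\pi_G$ and have $\ell$ cycles, counting both colors. The
dihedral group $D_{2n}$ acts on the indices by the maps
$i\mapsto a\pm i$, and hence acts on pairings.

\begin{Theorem}[Wieland]
For every $\sigma\in D_{2n}$ there is a bijection
$$\A_n(\pi_B,\pi_G,\ell)\longrightarrow
  \A_n(\sigma\pi_B,\sigma\pi_G,\ell).$$
For $\sigma(i)=i+1$, which turns the blue pairing one step clockwise and
the green pairing one step counterclockwise, gyration is such a
bijection.
\end{Theorem}

\section{Definition of Gyration}
\label{gyration}
For $0\le i,j\le n$, the edges of $L_n$ on the unit square with lower
left corner $(i,j)$ form a {\em cell}, whose {\em parity}\/ is that of
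$i+j$. Fix $k\in\{0,1\}$. The cells of parity $k$ partition the edges of
$L_n$. Two of these cells meet at each interior vertex, and each has two
of the four edges there.

A cell is either a whole square or a {\em boundary cell}, which is a
path of two or three edges between consecutive endpoints. The boundary
cell joining $g_1$ to $b_1$ is even, and the parities alternate around
the boundary. By \eqref{order}, the boundary cells of parity $k$
therefore join
$$b_i\quad\text{to}\quad g_{\rho_k(i)},
\qquad\text{where}\quad \rho_k(i)=2-k-i.$$

Call a cell {\em alternating}\/ if it is a whole square whose sides are
blue, green, blue, green, in cyclic order. Let $G_k$ exchange the colors
in every alternating cell of parity $k$. Each corner of such a cell keeps
one edge of each color, and the cell remains alternating, so $G_k$ is an
involution of $\A_n$. {\em Gyration}\/ is the bijection $G=G_0\circ G_1$.

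\section{Naming the Curves}
\label{lemma}
Fix $c\in\A_n$, and consider only the cells of parity $k$. Give the
curves of $c$ distinct names, and write on each edge the name of its
curve.

Call a cell {\em mixed}\/ if it contains both colors but is not
alternating. Every boundary cell is mixed, since its first and last edges
differ in color. The edges of one color in a cell are connected unless
they are just two opposite sides of the square, and this happens only in
an alternating cell. So a mixed cell carries exactly two names, one on
its blue edges and the other on its green edges. Now make the following
changes, as in Figure~\ref{example}.
\begin{quote}
In each alternating cell, exchange the two {\em colors}\/ and keep the
names.\\
In each mixed cell, exchange the two {\em names}\/ and keep the colors.
\end{quote}
Cells of a single color are left alone. The resulting coloring is
$G_k(c)$.

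\begin{Lemma}
After these changes, all the edges of any one curve of $G_k(c)$ have the
same name.
\end{Lemma}

\begin{proof}
It suffices to show that, at each interior vertex $v$, edges with the
same new color have the same new name. Consider the two cells at $v$.

Suppose that one of them has both blue edges at $v$, so that the other
has both green edges. Neither cell is alternating, so the colors at $v$
do not change. Two edges in one cell that had the same name still have
the same name.

Otherwise, each cell has one blue edge at $v$, named $\alpha$, say, and
one green edge, named $\beta$. Each cell exchanges either the colors or
the names of these two edges. Either way, it ends up with a blue edge
named $\beta$ and a green edge named $\alpha$.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\board
\he{B}{0}{1}{p}\he{G}{1}{1}{s}\he{G}{2}{1}{s}\he{B}{3}{1}{r}
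\he{G}{0}{2}{t}\he{G}{1}{2}{t}\he{G}{2}{2}{t}\he{G}{3}{2}{t}
\he{B}{0}{3}{p}\he{G}{1}{3}{u}\he{G}{2}{3}{u}\he{B}{3}{3}{r}
\ve{G}{1}{0}{s}\ve{B}{1}{1}{p}\ve{B}{1}{2}{p}\ve{G}{1}{3}{u}
\ve{B}{2}{0}{q}\ve{B}{2}{1}{q}\ve{B}{2}{2}{q}\ve{B}{2}{3}{q}
\ve{G}{3}{0}{s}\ve{B}{3}{1}{r}\ve{B}{3}{2}{r}\ve{G}{3}{3}{u}
\end{scope}
\draw[->,thick] (5,2) -- node[above] {$G_1$} (6,2);
\begin{scope}[xshift=7cm]
\board
\he{B}{0}{1}{t}\he{G}{1}{1}{q}\he{B}{2}{1}{s}\he{B}{3}{1}{s}
\he{G}{0}{2}{p}\he{B}{1}{2}{t}\he{B}{2}{2}{t}\he{G}{3}{2}{r}
\he{B}{0}{3}{u}\he{B}{1}{3}{u}\he{G}{2}{3}{q}\he{B}{3}{3}{t}
\ve{G}{1}{0}{q}\ve{B}{1}{1}{t}\ve{G}{1}{2}{p}\ve{G}{1}{3}{p}
\ve{B}{2}{0}{s}\ve{G}{2}{1}{q}\ve{G}{2}{2}{q}\ve{B}{2}{3}{u}
\ve{G}{3}{0}{r}\ve{G}{3}{1}{r}\ve{B}{3}{2}{t}\ve{G}{3}{3}{q}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{An example with $n=3$ and $k=1$. Blue is solid, green is dashed,
and the odd cells are shaded. Two of them exchange colors, and the other
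six exchange names.}
\label{example}
\end{figure}

The two cases in this proof correspond to the nonfixed and the fixed
vertices of \cite{W}. We will not need to distinguish them again.

\section{Proof of the Theorem}
\label{proof}
Let $c\in\A_n(\pi_B,\pi_G,\ell)$, and name its $2n+\ell$ curves as above.

No name disappears from any cell, and by the lemma no curve of $G_k(c)$
has two names. Hence $G_k(c)$ has at least $2n+\ell$ curves. Thus $G_k$
never decreases the number of cycles. Being an involution, it preserves
that number.

Since the boundary cells are mixed, the names at $b_i$ and
$g_{\rho_k(i)}$ have been exchanged. If $G_k(c)$ pairs $b_i$ with $b_j$,
then by the lemma their new names agree. So the old names at
$g_{\rho_k(i)}$ and $g_{\rho_k(j)}$ agree, and $c$ pairs these two
endpoints. The same holds with the colors interchanged. Therefore the
involution $G_k$ restricts to a bijection
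\begin{equation}
\label{half}
G_k\colon\A_n(\pi_B,\pi_G,\ell)\longrightarrow
\A_n(\rho_k\pi_G,\rho_k\pi_B,\ell).
\end{equation}
As $\rho_0\rho_1(i)=i+1$, two applications of \eqref{half} prove the
assertion about gyration.

For the whole group we use the diagonal, as in \cite{W}. Let $d$ reflect
an ASM in the line $y=x$ and reverse all its colors. This involution of
$\A_n$ interchanges $\pi_B$ and $\pi_G$ and preserves $\ell$. By
\eqref{half}, $d\circ G_k$ is a bijection of the required kind for
$\sigma=\rho_k$, and $\rho_0$ and $\rho_1$ generate $D_{2n}$.
\hfill\qedsymbol

\section{Generalizations}
\label{generalizations}
The names also match up the individual curves. Since $c$ and $G_k(c)$
have equally many curves, each name belongs to exactly one curve of each.
A name passes to the opposite color in every alternating or mixed cell.
Hence every curve changes color, except for the cycles that consist of a
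single cell of parity $k$. This is why the theorem counts the cycles of
the two colors together.

The lemma makes no use of planarity. Take a finite simple graph with all
degrees $4$ or $1$. Suppose that its edges are partitioned into cells,
each of which is a cycle of length at most four or a path of at most
three edges between two endpoints. Consider the colorings with two edges
of each color at every vertex of degree $4$, and with different colors at
the two ends of every cell that is a path. The same proof shows that
exchanging the colors in the alternating cells preserves the number of
cycles, and acts on the pairings by interchanging the two ends of each
such path. Apart from the joining of endpoints, this is the setting of
Cantini and Sportiello \cite[Section~4]{CS1}.

\end{document}
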